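# A short proof of the law of the iterated logarithm under sub-linear expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** L.-X. Zhang proved a Wittmann-type law of the iterated logarithm (LIL) for independent, not necessarily identically distributed variables under a sub-linear expectation, with no continuity assumption on the capacity. We give a short, self-contained proof. The upper half is one Chernoff bound with a well-chosen exponent. The lower half is a pointwise comparison of three exponentials after a one-sided truncation. We also derive Zhang's necessary and sufficient conditions in the i.i.d. case.

## 1. Results

### Setting

We use Peng's framework [7], as in [13]. Let $\mathscr H$ be a linear space of measurable real functions on $(\Omega,\mathcal F)$, closed under composition with locally Lipschitz functions whose Lipschitz constants grow polynomially. A *sub-linear expectation* $E:\mathscr H\to[-\infty,\infty]$ is monotone, constant preserving, sub-additive and positively homogeneous. Put $\mathcal EX=-E[-X]$.

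A sequence $(X_n)$ is *independent* if
$$E\varphi(X_1,\dots,X_{n+1})=E\big[E\varphi(x,X_{n+1})|_{x=(X_1,\dots,X_n)}\big]$$
for all such test functions $\varphi$, subject to integrability. Two variables are *identically distributed* if their bounded Lipschitz functions have the same expectations.

Throughout, $V:\mathcal F\to[0,1]$ is any monotone, **finitely** sub-additive set function with
$$Ef\le V(A)\le Eg\qquad\text{whenever } f\le 1_A\le g,\quad f,g\in\mathscr H. \tag{1}$$
For a sequence of events, write
$$V_\infty(A_n)=\lim_{n\to\infty}\ \sup_{N\ge n}V\Big(\bigcup_{m=n}^N A_m\Big).$$
When $V$ is a probability measure, this is the probability that $A_n$ occurs infinitely often.

Let $\log x=\ln\max(e,x)$ and $x_+=\max(x,0)$.

### The general LIL

Let $(X_n)$ be independent with $EX_n^2<\infty$. Put
$$S_n=\sum_{j\le n}X_j,\quad s_n^2=\sum_{j\le n}EX_j^2,\quad T_n=2\log\log s_n^2,\quad a_n=s_n\sqrt{T_n},\quad b_n=s_n/\sqrt{T_n}.$$
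Assume $0<s_n\to\infty$. (Initial terms with $s_n=0$ can be deleted.) Consider the following conditions. In (W), the variables $U_n\ge0$ will be specified in the theorem.

**(A)** $\sum_n V(|X_n|\ge\varepsilon a_n)<\infty$ for every $\varepsilon>0$.

**(W)** For every $\alpha>0$ there are $p\ge2$ and $q\ge0$ such that
$$\sum_n\frac{\Gamma_n}{a_n^p}\Big(\frac{\Lambda_n}{a_n^p}\Big)^q<\infty,\qquad\text{where}\quad \Gamma_n=E(U_n-\alpha b_n)_+^p,\quad \Lambda_n=\sum_{j\le n}E(U_j-\alpha b_n)_+^p .$$

**(D)** $\sum_n s_n^{-2}(\log s_n^2)^{\delta-1}EX_n^2=\infty$ for every $\delta>0$.

**(M)** $\sum_{j\le n}(|EX_j|+|\mathcal EX_j|)=o(a_n)$.

**Theorem 1.** Let $\varepsilon>0$.

(a) If (A) holds, and (W) holds with $U_n=|X_n|\wedge a_n$, then
$$V_\infty\big(S_n-ES_n>(1+\varepsilon)a_n\ \text{ or }\ S_n-\mathcal ES_n<-(1+\varepsilon)a_n\big)=0 .$$

(b) If (A), (D) and (M) hold, and (W) holds with $U_n=|X_n|$, then
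$$V_\infty\big(|S_n|>(1+\varepsilon)a_n\big)=0,\qquad V_\infty\big(S_n\ge(1-\varepsilon)a_n\big)=V_\infty\big(-S_n\ge(1-\varepsilon)a_n\big)=1 .$$

These are the main results of [13], Theorems 5.1 and 5.2. Our hypothesis in (a) is formally weaker, because our $\Lambda_n$ truncates $|X_j|$ at $a_j$ rather than $a_n$. In (b), the assumption $s_n\to\infty$ follows from (D).

### The i.i.d. case

Let $(Y_n)$ be independent and identically distributed. Put $Z_n=\sum_{j\le n}Y_j$ and $d_n=\sqrt{2n\log\log n}$. Write $Y^{(c)}=(-c)\vee Y\wedge c$, and $\breve EY=\lim_{c\to\infty}EY^{(c)}$ when the limit exists. Let $\sigma^2=\breve EY_1^2\in[0,\infty]$. The moment condition is

**(C)** $\int_0^\infty V\big(Y_1^2/\log\log|Y_1|\ge x\big)\,dx<\infty$.

**Theorem 2** ([13, Theorems 5.3 and 5.4]).

(a) Under (C), $\mu=\breve EY_1$ exists and is finite. With $\tau^2=\breve E(Y_1-\mu)^2$, we have $V_\infty(Z_n-n\mu>xd_n)=0$ for every $x>\tau$. The same applies to $(-Y_n)$.

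(b) If (C) holds and $\breve EY_1=\breve E[-Y_1]=0$, then
$$V_\infty(|Z_n|>xd_n)=0\ \text{ for } x>\sigma,\qquad V_\infty(Z_n\ge xd_n)=1\ \text{ for } x<\sigma .$$
Hence, by sub-additivity, $\lim_n\sup_NV(\sigma_1\le\max_{n\le m\le N}Z_m/d_m\le\sigma_2)=1$ whenever $\sigma_1<\sigma<\sigma_2$.

(c) Conversely, if $V_\infty(|Z_n|\ge Kd_n)<1$ for some $K$, then (C) holds, $\breve EY_1=\breve E[-Y_1]=0$, and $\sigma<\infty$.

Zhang's four theorems also contain assertions about countably sub-additive capacities. Section 7 derives these, together with the exact form of the general LIL [13, Theorem 5.6]. We do not treat the further results of [13] on lower variances, cluster sets and non-continuity of capacities.

### Previous work and what is new

For probability measures, theorems of this type are due to Wittmann [9, 10] and X. Chen [1], extending the laws of Kolmogorov and Hartman–Wintner. Under sub-linear expectations, Z. Chen and Hu [2] treated bounded i.i.d. variables. Zhang [12] replaced boundedness by moment conditions, and then proved the theorems above in [13].

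I know of no other proof of Theorem 1. Later work [5, 14, 15] refines the i.i.d. case. The martingale arguments of [14, 15] use a self-normalized LIL or the Skorokhod embedding, and they retain the exponential inequalities and block decomposition of [13].

What is new here is the proof, which removes the following steps.

* **Upper half.** The proof in [13] establishes a Bennett-type inequality and derives a Fuk–Nagaev inequality from it by a second truncation. It then divides the blocks of indices into two classes and splits $S_n-ES_n$ into three sums, which are estimated separately. We truncate once and apply one Chernoff bound to the whole sum.
* **Lower half.** The proof in [13] obtains Kolmogorov's converse inequality for bounded summands by cutting a Choquet integral into five parts and using upper tail bounds. It then applies Fuk–Nagaev again to the truncation error. We use one pointwise inequality. We truncate only from above, which can only decrease the sum, so no tail estimate for the error is needed.
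* **Outside results.** The proof in [13] imports three auxiliary results from [9, 10]. Ours imports none.

The ingredients have classical sources. Taking the smaller of two Chernoff exponents goes back to Fuk and Nagaev [4]. Comparing three nearby exponentials is the mechanism of the Gärtner–Ellis lower bound [3, §2.3], and a version appears in the game-theoretic LIL of Shafer and Vovk [8, Ch. 5]. The use of geometric blocks follows Wittmann. Lemma 1(ii), the smoothed stopping used for Ville's inequality [11], and the reduction of Theorem 2 to Theorem 1 follow ideas in [13], and are proved in full below. For the classical converse inequality, see [6].

## 2. Elementary facts

Let $g$ and $h\ge0$ be bounded Lipschitz functions of $X_1,\dots,X_l$, and let $f$ be a bounded Lipschitz function of $X_{l+1},\dots,X_n$. Integrating out $X_n,\dots,X_{l+1}$ in turn gives
$$E[g+hf]=E[g+h\,Ef]. \tag{2}$$
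So for bounded Lipschitz functions $f_k\ge0$ of successive disjoint blocks of variables,
$$E\sum f_k=\sum Ef_k,\qquad E\prod f_k=\prod Ef_k,\qquad \mathcal E\prod f_k=\prod\mathcal Ef_k . \tag{3}$$
Likewise $ES_n=\sum_{j\le n}EX_j$.

The functional $V_\infty$ is monotone and finitely sub-additive. It does not increase on passing to a subsequence. It is unchanged if consecutive finite groups of events are replaced by their unions.

**Lemma 1 (Borel–Cantelli).**

(i) If $\sum V(A_n)<\infty$, then $V_\infty(A_n)=0$.

(ii) Let $D_k$ be Lipschitz functions of successive disjoint blocks of independent variables. If $\sum V(D_k\ge c)=\infty$, then $V_\infty(D_k>c')=1$ for every $c'<c$.

(iii) Let $D_j\ge0$ satisfy $\sum V(D_j\ne0)<\infty$ and $\lim_{x\to\infty}V(D_j\ge x)=0$ for each $j$. If $0<c_n\uparrow\infty$, then $V_\infty(\sum_{j\le n}D_j\ge c_n)=0$.

*Proof.* Part (i) is sub-additivity. For (ii), let $f_k$ be a Lipschitz function of $D_k$ lying between $1_{\{D_k\ge c\}}$ and $1_{\{D_k>c'\}}$. Then $\sum Ef_k=\infty$, so as $N\to\infty$,
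$$V\Big(\bigcup_{k=n}^N\{D_k>c'\}\Big)\ge E\Big[1-\prod_{k=n}^N(1-f_k)\Big]=1-\prod_{k=n}^N(1-Ef_k)\to1 .$$
In (iii), for any $l$, the union from $n$ to $N$ has capacity at most $\sum_{j\le l}V(D_j\ge c_n/l)+\sum_{j>l}V(D_j\ne0)$. Let $n\to\infty$ and then $l\to\infty$. ∎

**Lemma 2 (Ville's inequality).** Let $\zeta_j$ be a Lipschitz function of $X_j$, bounded above, with $Ee^{\zeta_j}\le1$. Then
$$V\Big(\max_{m\le n}\sum_{j\le m}\zeta_j\ge x\Big)\le2e^{-x}.$$

*Proof.* Put $G_0=0$ and
$$L_m=2e^{\zeta_1+\dots+\zeta_m-x},\qquad G_m=\max\{G_{m-1},(L_m-1)\wedge1\},\qquad H_m=G_m+(1-G_m)L_m .$$
Since $G_m>G_{m-1}$ only when $L_m>1$, we have $H_m\le G_{m-1}+(1-G_{m-1})L_{m-1}e^{\zeta_m}$. By (2), $EH_m\le EH_{m-1}$. Hence $EG_n\le EH_n\le H_0=2e^{-x}$. Finally, $G_n\ge0$, and $G_n=1$ on the event in question. ∎

## 3. Geometric blocks

The function $x/\log\log x$ is increasing. So $s_n,T_n,a_n,b_n$ are all nondecreasing, and
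$$a_nb_n=s_n^2,\qquad a_n/b_n=T_n,\qquad e^{T_n/2}=\log s_n^2\ \text{ for large } n .$$
Given $r>1$, put
$$m_1=1,\qquad m_{k+1}=\min\{n:a_n>ra_{m_k}\},\qquad J_k=\{m_k,\dots,m_{k+1}-1\}.$$
By these monotonicity properties,
$$s_{m_{k+1}}^2\ge rs_{m_k}^2,\qquad s_n/s_{m_k}\le a_n/a_{m_k}\le r\quad(n\in J_k). \tag{4}$$
For $\alpha,p,q$ as in (W), write $\beta_n=\Lambda_n/a_n^p$.

**Lemma 3.** Let $n_k\in J_k$ and $0<\delta<1$. Then:

(i) $\sum_ke^{-(1+\delta)T_{n_k}/2}<\infty$;

(ii) under (D), $\sum_ke^{-(1-\delta)T_{m_k}/2}=\infty$;

(iii) under (W), $\sum_k\beta_{n_k}^{q+1}<\infty$.

*Proof.* By (4), $\log s_{n_k}^2$ grows at least linearly in $k$, which gives (i). Also by (4), the terms of (D) with $n\in J_k$ sum to at most $r^2(\log s_{m_k}^2)^{\delta-1}$, which gives (ii).

For (iii), set $\Lambda_0=0$. Since $b_j$ is nondecreasing, $\Lambda_j\le\Lambda_{j-1}+\Gamma_j<\infty$. Convexity then gives $\Lambda_j^{q+1}-\Lambda_{j-1}^{q+1}\le(q+1)\Gamma_j\Lambda_j^q$. Telescoping,
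$$\sum_k\beta_{n_k}^{q+1}\le(q+1)\sum_j\Gamma_j\Lambda_j^q\sum_{k:\,n_k\ge j}a_{n_k}^{-p(q+1)}\le C\sum_j\frac{\Gamma_j\Lambda_j^q}{a_j^{p(q+1)}}<\infty .$$
The second inequality holds because $a_{n_k}\ge r^{k-l-1}a_j$ when $j\in J_l$ and $k\ge l$. ∎

## 4. Proof of Theorem 1(a)

Fix $0<\alpha<1/2$ and take $p,q$ from (W). Put
$$\eta=\frac1{4(q+1)},\qquad X_j'=X_j\wedge\eta a_j,\qquad S_m'=\sum_{j\le m}(X_j'-EX_j).$$
We claim that, with $C$ independent of $n$,
$$V\Big(\max_{m\le n}S_m'\ge(1+2\alpha)a_n\Big)\le C\big(e^{-(1+2\alpha)T_n/2}+\beta_n^{q+1}\big). \tag{5}$$
We may assume $\beta_n<1$. Choose the exponent
$$\theta=\min\{T_n,\ 2(q+1)\ln(1/\beta_n)\}>0,$$
with $\theta=T_n$ if $\beta_n=0$. Thus $a_n/\theta\ge b_n$ and $\beta_n\le e^{-2\eta\theta}$.

For every real $x$,
$$e^x\le1+x+(\tfrac12+\alpha)x^2+\alpha^{-p}(x-\alpha)_+^p\,e^x .$$
For $x\le2\alpha$ this follows from Taylor's formula. For $x>2\alpha$ the last term alone is at least $e^x$.

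Apply this to $x=\theta X_j'/a_n$, where $j\le n$. We have $x\le\eta\theta$ and $(x-\alpha)_+\le(\theta/a_n)(U_j-\alpha b_n)_+$. Also $X_j'\le X_j$ and $|X_j'|\le|X_j|$. Therefore
$$Ee^{\theta X_j'/a_n}\le\exp(\theta EX_j/a_n+c_j),$$
where
$$c_j=(\tfrac12+\alpha)\frac{\theta^2EX_j^2}{a_n^2}+\alpha^{-p}\theta^pe^{\eta\theta}\,\frac{E(U_j-\alpha b_n)_+^p}{a_n^p}\ \ge0 .$$
With $C_0=\sup_{t>0}\alpha^{-p}t^pe^{-\eta t}$, the choice of $\theta$ gives
$$\sum_{j\le n}c_j=(\tfrac12+\alpha)\frac{\theta^2}{T_n}+\alpha^{-p}\theta^pe^{\eta\theta}\beta_n\le(\tfrac12+\alpha)\theta+C_0 .$$
Apply Lemma 2 to $\zeta_j=\theta(X_j'-EX_j)/a_n-c_j$. It bounds the left side of (5) by $2e^{C_0}e^{-(1+2\alpha)\theta/2}$. Substituting the two possible values of $\theta$ proves (5).

Now take $r=1+\alpha$ and $n_k=\max J_k$. By Lemma 3, the right side of (5) is summable along $(n_k)$. Since $a_{n_k}\le ra_n$ for $n\in J_k$, Lemma 1(i) gives
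$$V_\infty\big(S_n'\ge(1+\alpha)(1+2\alpha)a_n\big)=0 .$$
By (A), Markov's inequality and Lemma 1(iii),
$$V_\infty\Big(\sum_{j\le n}(X_j-X_j')\ge\alpha a_n\Big)=0 .$$
These two sums add up to $S_n-ES_n$, and $\alpha$ is arbitrarily small. This proves the bound for $S_n-ES_n$. Applying it to $(-X_n)$ completes the proof. ∎

## 5. Proof of Theorem 1(b)

Condition (W) for $|X_n|$ implies (W) for $|X_n|\wedge a_n$. So the first assertion of (b) follows from (a) and (M). For the others we need a lower tail bound, in which the summands need not be bounded.

**Lemma 4.** Let $0<\delta<1/5$, $\alpha=\delta^2/100$, $p\ge2$ and $T\ge1/\alpha$. Suppose that finitely many independent variables $\xi_j$ satisfy
$$(1-\alpha)T\le\sum E\xi_j^2\le T,\qquad\sum(|E\xi_j|+|\mathcal E\xi_j|)\le\alpha T,\qquad\sum E(|\xi_j|-\alpha)_+^p\le\alpha^p .$$
Then
$$V\Big(\sum\xi_j\ge(1-3\delta)T\Big)\ge e^{-(1-\delta)T/2}.$$

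*Proof.* Put $Z=\sum(\xi_j\wedge1)$, so that $Z\le\sum\xi_j$. We first show that
$$\big|\ln Ee^{uZ}-u^2T/2\big|\le\delta^2T/8\qquad(0<u\le1). \tag{6}$$
Let $R_j=\alpha^{-p}(|\xi_j|-\alpha)_+^p$, so that $\sum ER_j\le1\le\alpha T$. Where $|\xi_j|>2\alpha$, we have $R_j\ge(\xi_j/2\alpha)^2\ge|\xi_j|/2\alpha$. Hence, everywhere,
$$|e^{u(\xi_j\wedge1)}-1|\le2|\xi_j|\le4\alpha(1+R_j),$$
$$\big|e^{u(\xi_j\wedge1)}-1-u\xi_j-\tfrac12u^2\xi_j^2\big|\le\alpha\xi_j^2+R_j .$$
The second line is Taylor's formula when $|\xi_j|\le2\alpha$. Otherwise its left side is at most $3|\xi_j|+\xi_j^2/2\le(6\alpha+2\alpha^2)R_j\le R_j$.

Let $w_j=Ee^{u(\xi_j\wedge1)}-1$. By sub-additivity, the two lines give $|w_j|\le8\alpha$ and
$$\sum\big|w_j-\tfrac12u^2E\xi_j^2\big|\le\sum\big(|E\xi_j|+|\mathcal E\xi_j|+\alpha E\xi_j^2+ER_j\big)\le3\alpha T .$$
In particular $\sum|w_j|\le T$, so $\sum|\ln(1+w_j)-w_j|\le\sum w_j^2\le8\alpha T$. By (3), $\ln Ee^{uZ}=\sum\ln(1+w_j)$. The left side of (6) is therefore at most $12\alpha T\le\delta^2T/8$, as claimed.

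Now let $u=1-2\delta$. Pointwise,
$$e^{uZ}\le e^{(u-\delta)(Z+\delta T)}+e^{(u+\delta)(Z-\delta T)}+e^{u(u+\delta)T}\,1_{\{Z\ge(u-\delta)T\}} .$$
Indeed, the first term suffices when $Z\le(u-\delta)T$, the second when $Z\ge(u+\delta)T$, and the third in between.

By (6), each of the first two terms has expectation at most $\exp(u^2T/2-3\delta^2T/8)$. Using (1), sub-additivity, (6) again, and $\delta^2T\ge100$, we get
$$e^{u(u+\delta)T}\,V\big(Z\ge(u-\delta)T\big)\ge e^{u^2T/2}\big(e^{-\delta^2T/8}-2e^{-3\delta^2T/8}\big)\ge e^{(u^2-\delta^2)T/2}.$$
Thus $V(Z\ge(1-3\delta)T)\ge e^{-(u+\delta)^2T/2}\ge e^{-(1-\delta)T/2}$. ∎

To finish the proof of the theorem, fix $\delta$ and $\alpha$ as in Lemma 4. Take $p,q$ from (W), and use the blocks of Section 3 with $r=1/\alpha$. Put
$$D_k=(S_{m_k}-S_{m_{k-1}})/a_{m_k}.$$
We claim that for large $k$, writing $n=m_k$,
$$V(D_k\ge1-3\delta)\ge e^{-(1-\delta)T_n/2}-\beta_n^{q+1}. \tag{7}$$
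If $\beta_n>(\alpha/T_n)^p$, the right side is negative for large $k$, since $T_n\to\infty$. Otherwise apply Lemma 4 with $T=T_n$ and $\xi_j=X_j/b_n$ for $m_{k-1}<j\le n$. Its three hypotheses follow, respectively, from (4), from (M), and from $\Lambda_n/b_n^p=T_n^p\beta_n\le\alpha^p$. This proves (7).

By Lemma 3, the right sides of (7) sum to $+\infty$. Lemma 1(ii) gives $V_\infty(D_k>1-4\delta)=1$. Since $2a_{m_{k-1}}\le\delta a_{m_k}$,
$$\{D_k>1-4\delta\}\subset\{S_{m_k}\ge(1-5\delta)a_{m_k}\}\cup\{|S_{m_{k-1}}|>2a_{m_{k-1}}\}.$$
The last sequence of events has $V_\infty=0$ by the upper bound. Hence $V_\infty(S_n\ge(1-5\delta)a_n)=1$. As $\delta$ is arbitrarily small, and the same argument applies to $(-X_n)$, Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

We use two consequences of (1). First, suppose $Y,Y'$ are identically distributed and $V,V'$ both satisfy (1). Inserting a Lipschitz function between two indicators gives
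$$V'(|Y'|\ge2x)\le V(|Y|\ge x)\qquad(x>0). \tag{8}$$
Second, $EY\le\int_0^\infty V(Y\ge x)\,dx$ for bounded $Y\ge0$. To see this, apply sub-additivity to the finite sum $Y=\sum_{i\ge0}\big((Y-ih)_+\wedge h\big)$ and let $h\downarrow0$.

**Truncation.** Let $G(x)=V(|Y_1|\ge x)$. The function $\psi(y)=y^2/\log\log y$ is increasing, and $\psi(cd_n)\sim2c^2n$. So, for each fixed $c>0$, the integral test gives
$$\text{(C)}\iff\sum_nG(cd_n)<\infty. \tag{9}$$
Assume (C). Put $X_n=Y_n^{(d_n)}$, and define $S_n,s_n,a_n$ from these variables. By (8), (9) and Lemma 1(iii),
$$V_\infty(|Z_n-S_n|\ge\varepsilon d_n)=0\qquad(\varepsilon>0). \tag{10}$$

The sequence $d_n/\sqrt n$ is nondecreasing and $d_n/n$ is nonincreasing. In particular $d_k-d_{k-1}\le d_k/k$, where $d_0=0$. Thus
$$\int_{d_n}^\infty G(x)\,dx\le\frac{d_n}n\sum_{k\ge n}G(d_k)=o(d_n/n).$$
For $c'>c$ we have $|EY_1^{(c')}-EY_1^{(c)}|\le\int_c^\infty G$. So $\mu=\breve EY_1$ exists and is finite, and $EX_n-\mu=o(d_n/n)$. Since $\sum_{j\le n}d_j/j\le2d_n$,
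$$\sum_{j\le n}|EX_j-\mu|=o(d_n). \tag{11}$$
The same holds for $(-Y_n)$.

Next,
$$E|X_n|^3\le\int_0^{d_n}3x^2G(x)\,dx\le3\sum_{k\le n}\frac{d_k^3}{k}G(d_{k-1}).$$
As $\sum_{n\ge k}(d_k/d_n)^3\le\sum_{n\ge k}(k/n)^{3/2}\le3k$, we obtain
$$\sum_n\frac{E|X_n|^3}{d_n^3}\le9\sum_{k\ge0}G(d_k)<\infty. \tag{12}$$

**Parts (a) and (b).** In (a) we may assume $\mu=0$, so that $\tau=\sigma$. Indeed, $Y_1-\mu$ satisfies (C) by (9), and $\breve E[Y_1-\mu]=0$ because
$$|(Y_1-\mu)^{(c)}+\mu-Y_1^{(c)}|\le|\mu|\,1_{\{|Y_1|\ge c-|\mu|\}}.$$

If $\sigma=0$, then $V(|Y_j|\ge2^{-j})=0$ for all $j$. So $V(\max_{m\le N}|Z_m|>1)=0$ for all $N$, and both parts follow.

Let $0<\sigma\le\infty$. Then $EX_n^2\uparrow\sigma^2$, so $s_n^2/n\to\sigma^2$ and $a_n/d_n\to\sigma$. We check the hypotheses of Theorem 1.

* By (12), $\sum E|X_n|^3/a_n^3<\infty$. This gives (A), and both versions of (W) with $p=3$, $q=0$.
* We have $EX_n^2/s_n^2\ge1/n$ and $s_n^2\le nd_n^2$. So (D) follows from $\sum1/(n\log n)=\infty$.
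* By (11), $ES_n=o(d_n)$. In case (b), (11) for both signs gives (M).

Theorem 1 and (10) now give (a) and (b).

**Part (c).** Necessarily $K>0$. If (C) fails, then $\sum V(|Y_n|\ge3Kd_n)=\infty$ by (8) and (9). Lemma 1(ii) gives $V_\infty(|Y_n|>2Kd_n)=1$. But $|Y_n|>2Kd_n$ forces $|Z_m|\ge Kd_m$ for $m=n$ or $m=n-1$, which contradicts the hypothesis. So (C) holds.

Suppose $\mu>0$. Since $\int_0^\infty G<\infty$, dominated convergence gives
$$s_n^2\le n\int_0^{d_n}2xG(x)\,dx=o(nd_n).$$
Use $e^{-x}\le1-x+x^2$ for $|x|\le1$, and $\mathcal E[f+g]\le\mathcal Ef+Eg$. With (3) and (11), these give
$$\mathcal Ee^{-S_n/d_n}\le\exp\Big(-\frac{ES_n}{d_n}+\frac{s_n^2}{d_n^2}\Big)=\exp\Big(-(\mu+o(1))\frac n{d_n}\Big)\to0 .$$
Hence $V(S_n\ge2Kd_n)\ge E[1-e^{2K-S_n/d_n}]\to1$. By (10), this again contradicts the hypothesis.

So $\breve EY_1\le0$, and likewise $\breve E[-Y_1]\le0$. Their sum is nonnegative by sub-additivity, so both vanish. Part (b) now gives $\sigma\le K$. ∎

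## 7. Almost sure forms

**Countably sub-additive capacities.** Let $V'\le V$ be monotone and countably sub-additive. Then
$$V_\infty(A_n)=0\quad\Longrightarrow\quad V'\Big(\bigcup_{m\ge n}A_m\Big)\to0 . \tag{13}$$
To see this, choose $n_1<n_2<\cdots$ with $\sup_NV(\bigcup_{m=n_k}^NA_m)\le2^{-k}$, and sum over the groups $n_k\le m<n_{k+1}$.

If $V$ is itself countably sub-additive, we may take $V'=V$. The finite unions in our upper bounds can then be replaced by infinite ones.

In general, define as in [13]
$$\widehat V(A)=\inf\{Eg:1_A\le g\in\mathscr H\},\qquad \widehat V^*(A)=\inf\Big\{\sum_n\widehat V(A_n):A\subset\bigcup_nA_n\Big\}.$$
Then $\widehat V$ is sub-additive and satisfies (1), while $\widehat V^*\le\widehat V$ is countably sub-additive. By (8) and (9), conditions (A) and (C) do not depend on the choice of $V$. So we may apply the theorems to $\widehat V$, use (13) with $V'=\widehat V^*$, and take a countable union over rational $\varepsilon$ or $x$. The following events are therefore $\widehat V^*$-null:

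* in Theorem 1(a), $\{\limsup(S_n-ES_n)/a_n>1\text{ or }\liminf(S_n-\mathcal ES_n)/a_n<-1\}$;
* in Theorem 1(b), $\{\limsup|S_n|/a_n>1\}$;
* in Theorem 2(a), $\{\limsup(Z_n-n\mu)/d_n>\tau\}$ and its analogue for $(-Y_n)$;
* in Theorem 2(b), $\{\limsup|Z_n|/d_n>\sigma\}$.

This completes the proof of every assertion of [13, Theorems 5.1–5.4].

**The exact law.** Zhang's condition (CC) asks for a family $\mathscr P$ of probability measures on $\sigma(\mathscr H)$ with two properties:

1. $Ef=\sup_{P\in\mathscr P}P[f]$ for bounded $f\in\mathscr H$.
2. Given bounded $f_1,f_2,\ldots\in\mathscr H$, every sequence in $\mathscr P$ has a subsequence along which the finite-dimensional laws of $(f_k)$ converge weakly to those under some $P\in\mathscr P$.

**Corollary.** Assume (CC) and the hypotheses of Theorem 1(b). Then for some $P\in\mathscr P$,
$$\limsup S_n/a_n=1\quad\text{and}\quad\liminf S_n/a_n=-1\qquad P\text{-a.s.}$$

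Together with the second null event above, this gives [13, Theorem 5.6], whose capacities lie between $\sup_{P\in\mathscr P}P$ and $\widehat V^*$.

*Proof.* Take $V=\widehat V$, which dominates every $P\in\mathscr P$. By (13), $\limsup|S_n|/a_n\le1$ almost surely under each such $P$.

Let $l_1=0$. Given $l_k$, choose $n_k>l_k$ with $V(|S_{l_k}|\ge a_{n_k}/k)\le2^{-k}$. By Theorem 1(b) and sub-additivity, there is $l_{k+1}\ge n_k$ such that
$$D_k=\max_{n_k\le m\le l_{k+1}}(-1)^k\,\frac{S_m-S_{l_k}}{a_m}\qquad\text{satisfies}\qquad V(D_k\ge1-2/k)\ge1-2^{1-k}.$$
Let $f_k$ be a Lipschitz function of $D_k$ lying between $1_{\{D_k\ge1-2/k\}}$ and $1_{\{D_k>1-3/k\}}$. By (3), $E\sum_{k\le N}(f_k-1)\ge-2$. So some $P_N\in\mathscr P$ has $P_N[\sum_{k\le N}(1-f_k)]\le3$.

A limit $P$ supplied by (CC) satisfies $P[\sum_k(1-f_k)]\le3$. Thus, $P$-almost surely, $f_k\to1$, and so $D_k>1-3/k$ eventually. Also $S_{l_k}/a_{n_k}\to0$ almost surely, by the classical Borel–Cantelli lemma. Even and odd $k$ give the two limits. ∎
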